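# A short proof that coarsely equivalent locally compact groups are topologically coupled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader and Rosendal proved that two locally compact second countable groups are coarsely equivalent if and only if they admit a topological coupling. We give a short proof: the coupling is the orbit closure of the distance function to the graph of a coarse equivalence. The verification uses only the triangle inequality and Tychonoff's theorem, and it treats the two groups simultaneously. A variant removes the countability hypothesis.

## 1. Introduction

A *topological coupling* of locally compact groups $G$ and $H$ is a nonempty locally compact Hausdorff space with commuting continuous actions of $G$ and $H$, each proper and cocompact.

**Theorem 1** (Bader–Rosendal [1]). *Two locally compact second countable groups are coarsely equivalent if and only if they admit a topological coupling.*

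For compactly generated groups, coarse equivalence is the same as quasi-isometry, so this also characterises quasi-isometry.

**Previous work.** Gromov [5, 0.2.C′₂] proved the theorem for finitely generated groups, using a space of maps $H\to G$ as the coupling. His argument extends to countable groups (Shalom [9]) and to arbitrary discrete groups (Brodskiy–Dydak–Mitra [3]). It breaks down for non-discrete groups, because a coarse equivalence such as $\mathbb R\to\mathbb Z$ cannot in general be made continuous.

Bader and Rosendal overcome this by changing the target of the map. Using a separated net, a Lipschitz partition of unity and Haar measure, they replace the coarse equivalence by a Lipschitz map from $H$ into an auxiliary subspace of $L^1(G)$. They prove that this subspace is locally compact, take the orbit closure of the map, and carry estimates on supports over to the limit points. They then check continuity, properness and cocompactness separately for the two groups.

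To my knowledge, theirs is the simplest existing proof. Their theorem is used in the study of measure equivalence in [6], and their construction is adapted to regular embeddings in [7]. Rosendal [8] proves a version for Polish groups of bounded geometry, with a modified notion of coupling.

**What is new.** We give a simpler proof of Theorem 1. We keep from [1] the idea of taking an orbit closure, but apply it to the function
$$u=\text{distance to the graph of the coarse equivalence in } G\times H .$$
This simplifies the argument in three ways.

* The function $u$ is real-valued and $1$-Lipschitz, however irregular the coarse equivalence is. No net, partition of unity, measure or auxiliary target space is needed.
* The two groups play the same role, so each property is checked once.
* All coarse estimates are made on $u$ itself, never on a limit point. Cocompactness follows from properness and the density of the orbit.

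The construction and its full verification occupy Section 3. Section 4 gives the standard converse. Section 5, which is not needed for Theorem 1, extends the result to all locally compact groups.

## 2. Definitions

Let $G$ and $H$ be locally compact second countable groups. As in [1], each carries a compatible left-invariant metric $d$ whose closed balls are compact; such metrics exist by [10].

A map $\phi\colon H\to G$ is a *coarse equivalence* if there are a nondecreasing function $\rho\colon[0,\infty)\to[0,\infty)$ and a constant $c\ge 0$ such that

**(A)** $d(\phi h,\phi h')\le\rho\big(d(h,h')\big)$ and $d(h,h')\le\rho\big(d(\phi h,\phi h')\big)$ for all $h,h'\in H$;

**(B)** every $g\in G$ is at distance at most $c$ from some $\phi h$.

Condition (A) says that, on any set of pairs $(h,h')$, one of the two distances is bounded exactly when the other is. By passing to subsequences, this is equivalent to the condition used in [1], namely $d(h_n,h_n')\to\infty\iff d(\phi h_n,\phi h_n')\to\infty$.

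Put $P=G\times H$, with the maximum metric, which is left-invariant. We regard $G$ and $H$ as subgroups of $P$. A pair of commuting continuous actions is the same as a continuous action of $P$. (In [1], $H$ acts on the right; put $x\cdot h=h^{-1}x$.)

A continuous action of a group $S$ on a locally compact Hausdorff space $X$ is *cocompact* if $X=SK$ for some compact $K$. It is *proper* if $\{s\in S: sK\cap K\ne\emptyset\}$ is compact for every compact $K$. This set is always closed, being the projection of the closed set $\{(s,x)\in S\times K: sx\in K\}$ along the compact factor $K$. So for properness it suffices to show that it is relatively compact.

## 3. From a coarse equivalence to a coupling

Let $\phi$ satisfy (A) and (B). Give $\mathbb R^P$ the topology of pointwise convergence. The group $P$ acts on it by the homeomorphisms $(pf)(x)=f(p^{-1}x)$. Define
$$\Gamma=\{(\phi h,h):h\in H\}\subseteq P,\qquad u(x)=d(x,\Gamma),\qquad X=\overline{Pu}\subseteq\mathbb R^P .$$
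The space $X$ is nonempty, Hausdorff and $P$-invariant. We show that it is a coupling. Write
$$U_r=\{f\in X: f(1)<r\},\qquad K_r=\{f\in X: f(1)\le r\},$$
note that $(p^{-1}u)(1)=u(p)$, and let $S$ be either of the subgroups $G$ and $H$.

**Step 1: $X$ is locally compact and the action is continuous.** Every $f\in X$ is nonnegative and $1$-Lipschitz, since these properties pass from $u$ to translates and pointwise limits. Hence $K_r$ is a closed subset of $\prod_{x\in P}[0,\,r+d(1,x)]$, and is compact by Tychonoff's theorem. The open sets $U_r\subseteq K_r$ increase to $X$. So $X$ is locally compact, and every compact subset lies in some $U_r$. Continuity of the action at $(p_0,f_0)$ follows from
$$|(pf)(x)-(p_0f_0)(x)|\le d(p^{-1}x,\,p_0^{-1}x)+|f(p_0^{-1}x)-f_0(p_0^{-1}x)| .$$

**Step 2: $S$ acts properly.** It suffices to show that, for $s\in S$,
$$sU_r\cap U_r\neq\emptyset\quad\Longrightarrow\quad d(1,s)\le 2r+\rho(2r).\tag{$*$}$$
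If the open set $sU_r\cap U_r$ is nonempty, it contains a point $p^{-1}u$ of the dense orbit. This means that $u(p)<r$ and $u(ps)<r$, so there are $\gamma,\gamma'\in\Gamma$ within distance $r$ of $p$ and $ps$ respectively. The points $p$ and $ps$ agree in one coordinate. Hence $\gamma$ and $\gamma'$ are within $2r$ of each other in that coordinate, and by (A) they are within $\rho(2r)$ in the other. Therefore $d(1,s)=d(p,ps)\le r+\rho(2r)+r$.

**Step 3: $S$ acts cocompactly.** Fix $r>c$, and let $B\subseteq S$ be the closed ball of radius $2r+\rho(2r)$ about $1$. Every coset $pS$ contains a point $ps$ with $u(ps)\le c$. Indeed, $G\times\{h\}$ contains $(\phi h,h)$, and for $\{g\}\times H$ this is (B). Thus
$$p^{-1}u=s\cdot(ps)^{-1}u\in sK_c\subseteq sU_r .$$
If also $p^{-1}u\in U_r$, then $s\in B$ by $(*)$. So the compact set $BK_c$ contains $Pu\cap U_r$, which is dense in $U_r$. It therefore contains $U_r$. As $r>c$ was arbitrary, $X=SK_c$. ∎

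## 4. From a coupling to a coarse equivalence

This direction is the usual argument; compare [3].

Let $X$ be a coupling. Choose $x_0\in X$ and a compact set $K$ with $GK=HK=X$, and put
$$R=\{p\in P: x_0\in pK\}.$$
The set $R$ projects onto both factors, because $h^{-1}x_0\in GK$ for all $h\in H$ and $g^{-1}x_0\in HK$ for all $g\in G$.

Let $(g,h),(g',h')\in R$, and put $a=g^{-1}g'$ and $b=h^{-1}h'$. Then $abK\cap K\ne\emptyset$. If $b$ lies in a compact set $B\subseteq H$ containing $1$, then the compact set $L=BK$ satisfies $aL\cap L\neq\emptyset$. By properness, $a$ lies in a compact set depending only on $B$. The same holds with $G$ and $H$ exchanged. Hence there is a nondecreasing $\rho$ such that
$$d(g,g')\le\rho\big(d(h,h')\big)\quad\text{and}\quad d(h,h')\le\rho\big(d(g,g')\big)$$
for all $(g,h),(g',h')\in R$.

For each $h$, choose $\phi h$ with $(\phi h,h)\in R$. Then (A) holds. Given $g$, choose $h$ with $(g,h)\in R$. Then $d(g,\phi h)\le\rho(0)$, so (B) holds. This completes the proof of Theorem 1. ∎

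**Remark.** The coupling of Section 3 is second countable. Indeed, for $1$-Lipschitz functions, pointwise convergence is determined on a countable dense subset of $P$.

## 5. Arbitrary locally compact groups

When no metric is available, we can use the closure of the graph in place of its distance function.

Let $G$ and $H$ be any locally compact Hausdorff groups, and call a set *bounded* if it is relatively compact. A map $\phi\colon H\to G$ with graph $\Gamma\subseteq P=G\times H$ is a *coarse equivalence* if

**(A′)** a subset of $\Gamma^{-1}\Gamma$ is bounded whenever one of its two coordinate projections is bounded;

**(B′)** $G=\phi(H)C$ for some compact $C\subseteq G$ containing $1$.

This is coarse equivalence for the left coarse structures defined by the compact sets. For second countable groups, the conditions restate (A) and (B). To my knowledge, the following has not been recorded in this generality.

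**Theorem 2.** *Two locally compact Hausdorff groups are coarsely equivalent if and only if they admit a topological coupling.*

We use one classical fact, due to Fell [4]. Let $\mathcal C(P)$ be the set of all closed subsets of the locally compact Hausdorff space $P$. Give it the topology generated by the sets $\{F:F\cap V\neq\emptyset\}$ with $V$ open, and $\{F:F\cap L=\emptyset\}$ with $L$ compact. Then $\mathcal C(P)$ is compact and Hausdorff.

*Proof.* Given a coupling, Section 4 shows without using a metric that a subset of $R^{-1}R$ is bounded whenever one of its projections is. This gives (A′) for the map $\phi$ chosen there. Applied to $\{((\phi h)^{-1}g,1):(g,h)\in R\}$, it also gives (B′).

Conversely, let $\phi$ satisfy (A′) and (B′). Let $P$ act on $\mathcal C(P)$ by left translation, and put
$$F_0=\overline\Gamma,\qquad X=\overline{\{pF_0:p\in P\}}\setminus\{\emptyset\},\qquad [A]=\{F\in X:F\cap A\neq\emptyset\}.$$
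By Fell's theorem, $X$ is locally compact Hausdorff, and $[A]$ is compact when $A$ is compact. The open sets $[V]$, with $V\supseteq C^{-1}$ bounded and open in $P$, form a directed cover of $X$. So every compact subset of $X$ lies in one of them. Let $S$ be $G$ or $H$.

*Continuity.* Suppose $pF$ meets an open set $O$. Choose open sets $N\ni p$ and $W$, with $W$ meeting $F$ and $NW\subseteq O$. Then $p'F'$ meets $O$ whenever $p'\in N$ and $F'$ meets $W$. Suppose instead that $pF$ misses a compact set $L$. Choose a compact neighbourhood $N$ of $p$ such that $F$ misses $N^{-1}L$. Then $p'F'$ misses $L$ whenever $p'\in N$ and $F'$ misses the compact set $N^{-1}L$.

*Properness.* Fix $V$ as above. The set $D=\Gamma^{-1}\Gamma\cap V^{-1}SV$ is bounded by (A′), since the coordinate projection with kernel $S$ maps it into the image of $V^{-1}V$. If $s\in S$ and the open set $s[V]\cap[V]$ is nonempty, it contains some $p^{-1}F_0$. Then $F_0$, and hence $\Gamma$, meets both open sets $pV$ and $psV$. So $v^{-1}sv'\in D$ for some $v,v'\in V$, and $s$ lies in the compact set $B=S\cap\overline{VDV^{-1}}$.

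*Cocompactness.* As in Step 3, (B′) shows that every coset $pS$ contains a point $ps\in\Gamma C$. Then $p^{-1}F_0\in s[C^{-1}]\subseteq s[V]$. If also $p^{-1}F_0\in[V]$, then $s\in B$. So the compact set $B[C^{-1}]$ contains a dense subset of $[V]$, and hence all of $[V]$. As $V$ was arbitrary, $X=S[C^{-1}]$. ∎

The general devices used here are classical. Topologising closed sets by pointwise convergence of their distance functions is associated with Wijsman [11]. Orbit closures in $\mathcal C(P)$ are the *hulls* of the theory of quasicrystals and approximate lattices; see [2].

## References

[1] U. Bader and C. Rosendal, *Coarse equivalence and topological couplings of locally compact groups*, Geom. Dedicata 196 (2018), 1–9. arXiv:1610.03004.

[2] M. Björklund and T. Hartnick, *Approximate lattices*, Duke Math. J. 167 (2018), 2903–2964. arXiv:1612.09246.

[3] N. Brodskiy, J. Dydak and A. Mitra, *Coarse structures and group actions*, Colloq. Math. 111 (2008), 149–158. arXiv:math/0607568.

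[4] J. M. G. Fell, *A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space*, Proc. Amer. Math. Soc. 13 (1962), 472–476.

[5] M. Gromov, *Asymptotic invariants of infinite groups*, Geometric Group Theory, Vol. 2, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

[6] J. Koivisto, D. Kyed and S. Raum, *Measure equivalence and coarse equivalence for unimodular locally compact groups*, Groups Geom. Dyn. 15 (2021), 223–267.

[7] J. Paucar, *Isoperimetric profiles and regular embeddings of locally compact groups*, arXiv:2402.16787.

[8] C. Rosendal, *Coarse Geometry of Topological Groups*, Cambridge Tracts in Mathematics 223, Cambridge University Press, 2022.

[9] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004), 119–185.

[10] R. A. Struble, *Metrics in locally compact groups*, Compositio Math. 28 (1974), 217–222.

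[11] R. A. Wijsman, *Convergence of sequences of convex sets, cones and functions. II*, Trans. Amer. Math. Soc. 123 (1966), 32–45.
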